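\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ass}{{\sf Ass}}
\newcommand{\Asshat}{{\widehat{\sf Ass}}}
\newcommand{\Kirk}{{\sf Kirk}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Equivariant collapsing and rational associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
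For coprime positive integers $a<b$, Rhoades proved that the complex $\Asshat(a,b)$ of admissible dissections of a $(b+1)$-gon collapses onto the rational associahedron $\Ass(a,b)$. In general this collapse destroys the symmetry of the polygon. We extend his theorem to a family of collapses, one for each probability measure on the sides of the polygon, which respect every rotation preserving the measure. A point mass gives $\Ass(a,b)$. We deduce that a group $G$ of rotations admits an equivariant collapse onto a subcomplex of dimension $a-2$ if and only if $\gcd(a,|G|)\le 2$. In that case the subcomplex can be chosen flag and vertex decomposable, with the face numbers of $\Ass(a,b)$, and its faces exhibit the cyclic sieving phenomenon. After one barycentric subdivision no hypothesis is needed: for all $a$ and $b$ we give a collapse to dimension $a-2$ which is equivariant for the full dihedral group.
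\end{abstract}

\keywords{simplicial complex, associahedron, collapsing, cyclic sieving}
\maketitle

\section{Introduction}
\label{Introduction}

Let $a<b$ be coprime positive integers and let $\PP_{b+1}$ be the regular $(b+1)$-gon. Armstrong, Rhoades, and Williams \cite{ARW} introduced two complexes $\Ass(a,b)\subseteq\Asshat(a,b)$ of dissections of $\PP_{b+1}$, both called \term{rational associahedra}. For $b=a+1$ each is the classical associahedron, and for $b\equiv 1 \pmod a$ each is its Fu\ss{} analog.

In general the two complexes have different merits. The symmetry group of $\PP_{b+1}$ acts on $\Asshat(a,b)$, but this complex can be impure and can have dimension larger than $a-2$. The complex $\Ass(a,b)$ is pure of dimension $a-2$ and shellable. It has the homotopy type of a wedge of $\frac1b\binom ba$ spheres of that dimension, and its faces with $i-1$ diagonals are counted by the \term{rational Kirkman number}
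\begin{equation}
\label{kirkman}
\Kirk(a,b;i)=\frac1a\binom ai\binom{b+i-1}{i-1}
\end{equation}
(see \cite{ARW}). However, it need not be closed under rotation.

Rhoades \cite{Rhoades} proved that $\Ass(a,b)$ is flag and that $\Asshat(a,b)$ collapses onto it, as conjectured in \cite{ARW}. This identifies the two homotopy types, but one must still choose between symmetry and good enumerative properties. For rational noncrossing partitions no such choice is needed, since Bodnar and Rhoades \cite{BR} showed that they are closed under rotation and satisfy a cyclic sieving theorem for $\ZZ_{b-1}$. We know of no earlier result of this kind for rational associahedra beyond the Fu\ss{} case.

In this paper we show how to collapse $\Asshat(a,b)$ while keeping its symmetry. Put $n:=b+1$ and $L:=b/a$, and label the boundary \term{points} of $\PP_n$ clockwise by $0,1,\dots,b$. For distinct points $i,j$, the \term{arc} $ij$ is the part of the boundary running clockwise from $i$ to $j$, and its length $|ij|$ is its number of sides. Write
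\begin{equation}
|ij|=\kappa(ij)L+\eps(ij),\qquad \kappa(ij)\in\ZZ,\quad 0\le\eps(ij)<L.
\end{equation}
The arc $ij$, and the diagonal joining its endpoints, are \term{admissible} if $0<\eps(ij)<1$. We denote this diagonal by either $ij$ or $ji$. The faces of $\Asshat(a,b)$ are the noncrossing sets of admissible diagonals.

Let $\mu$ be a probability measure on the set of sides of $\PP_n$, and let $\mu(ij)$ be the mass of the arc $ij$. The \term{weight} of an admissible arc is
\begin{equation}
w(ij):=\eps(ij)-\mu(ij).
\end{equation}
For distinct points $i,j,k$ in clockwise order, a pair $\{ij,jk\}$ of admissible diagonals is an \term{obstruction} if
\begin{equation}
\label{obstruction}
w(jk)<0\qquad\text{and}\qquad w(ij)+w(jk)\le 0.
\end{equation}
Let $\Ass_\mu(a,b)$ be the flag complex consisting of the faces of $\Asshat(a,b)$ which contain no obstruction. We call $\mu$ \term{regular} if there are no three admissible arcs $ij,jk,ki$ which all have weight $0$.

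\begin{theorem}
\label{main}
Let $a<b$ be coprime and let $\mu$ be any probability measure on the sides of $\PP_{b+1}$.
\begin{enumerate}
\item The complex $\Asshat(a,b)$ collapses onto $\Ass_\mu(a,b)$, equivariantly for the group of rotations which preserve $\mu$.
\item If $\mu$ is regular, then $\Ass_\mu(a,b)$ is pure of dimension $a-2$ and vertex decomposable, and it has $\Kirk(a,b;i)$ faces with $i-1$ diagonals.
\item The point mass $\delta$ on the side from $b$ to $0$ is regular, and $\Ass_\delta(a,b)=\Ass(a,b)$.
\end{enumerate}
\end{theorem}

The case $\mu=\delta$ recovers the collapsing and flagness theorems of \cite{Rhoades}, neither of which is used in our proof. The freedom to choose $\mu$ gives as much rotational symmetry as any construction of a subcomplex could give.

\begin{theorem}
\label{sharp}
For a group $G$ of rotations of $\PP_{b+1}$, the following are equivalent.
\begin{enumerate}
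\item We have $\gcd(a,|G|)\le 2$.
\item There is a regular $G$-invariant measure $\mu$.
\item The complex $\Asshat(a,b)$ collapses $G$-equivariantly onto a subcomplex of dimension $a-2$.
\item The complex $\Asshat(a,b)$ has a $G$-invariant subcomplex of dimension $a-2$ whose inclusion induces an isomorphism on integral homology.
\end{enumerate}
\end{theorem}

In particular, when $\gcd(a,b+1)\le 2$, the uniform measure gives a flag, shellable rational associahedron which has the face numbers \eqref{kirkman} and is closed under all rotations. The rotation action satisfies the cyclic sieving phenomenon. We use the standard $q$-integers and $q$-binomial coefficients.

\begin{corollary}
\label{sieving}
Let $\mu$ be regular and let $g$ be a rotation of order $d$ which preserves $\mu$. For $1\le i\le a$, the number of $g$-fixed faces of $\Ass_\mu(a,b)$ with $i-1$ diagonals is the value of the polynomial
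\begin{equation*}
\Kirk_q(a,b;i):=\frac{1}{[a]_q}\qbin{a}{i}_q\qbin{b+i-1}{i-1}_q
\end{equation*}
at a primitive $d^{th}$ root of unity.
\end{corollary}

For $b=a+1$ this is a theorem of Reiner, Stanton, and White \cite{RSW}, and for $b\equiv1\pmod a$ it is a theorem of Eu and Fu \cite{EF}. In these cases $\gcd(a,b+1)\le 2$ holds automatically.

By Theorem~\ref{sharp}, there is in general no collapse to dimension $a-2$ which respects all symmetries of the polygon. A single subdivision removes this restriction, and also allows reflections.

\begin{theorem}
\label{dihedral}
For all coprime $a<b$, the barycentric subdivision of $\Asshat(a,b)$ collapses onto an explicit subcomplex $\Sigma(a,b)$ of dimension $a-2$, equivariantly for the full dihedral group of $\PP_{b+1}$.
\end{theorem}

Two ideas come from \cite{Rhoades}: obstructions should be pairs of diagonals with a common endpoint, and the third side of the resulting triangle should serve as a cone vertex. In \cite{Rhoades} the obstructions are removed one at a time in a lexicographic order, which cannot be done symmetrically. We instead divide the unwanted faces canonically into Boolean intervals. This is modeled on broken circuits and external activity in matroids (see \cite{Bjorner}), with certain `null polygons' in the role of circuits.

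\textbf{Section~\ref{Background}} sets up our tools for simplicial complexes, and \textbf{Section~\ref{Rational}} introduces null polygons. The collapse is built in \textbf{Section~\ref{Collapsing}} and the vertex decomposition in \textbf{Section~\ref{Decomposition}}. \textbf{Section~\ref{Paths}} makes the connection with lattice paths and finishes the proof of Theorem~\ref{main}. \textbf{Section~\ref{Rotations}} proves Theorem~\ref{sharp} and Corollary~\ref{sieving}, \textbf{Section~\ref{Dihedral}} proves Theorem~\ref{dihedral}, and \textbf{Section~\ref{Open}} records what remains open.

\section{Background on simplicial complexes}
\label{Background}

All complexes are finite and contain the empty face. For faces $\sigma\subseteq\tau$ of a complex $\Delta$, the \term{interval} $[\sigma,\tau]$ is the set of faces between them. Suppose that $\emptyset\ne\sigma\subsetneq\tau$ and that $\tau$ is the only facet containing $\sigma$. We then call $[\sigma,\tau]$ \term{free}. A free interval can be removed by elementary collapses: fix $v\in\tau-\sigma$ and remove the pairs $\{F,F\cup\{v\}\}$ in order of decreasing size.

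If a group $G$ acts on $\Delta$, a \term{$G$-equivariant collapse} is a sequence of moves, each of which removes a $G$-invariant family of disjoint free intervals. Pushing each simplex $\tau$ in the direction from the barycenter of $\sigma$ to the barycenter of $\tau-\sigma$ shows that such a collapse gives an equivariant strong deformation retraction. The next lemma is a form of equivariant discrete Morse theory (compare \cite{Freij}).

\begin{lemma}
\label{key-lemma}
Let $\Delta'\subseteq\Delta$ be a $G$-invariant subcomplex. Suppose that $\Delta-\Delta'$ is partitioned into intervals of size greater than one which are permuted by $G$. Suppose also that there is a $G$-invariant function $K$ from $\Delta-\Delta'$ to a totally ordered set, constant on these intervals, such that $K(F)<K(F')$ whenever $F\subset F'$ lie in different intervals. Then $\Delta$ collapses $G$-equivariantly onto $\Delta'$.
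\end{lemma}

\begin{proof}
The intervals on which $K$ is largest are free and form an invariant family. Remove them and repeat.
\end{proof}

We call $K$ a \term{key}. Our keys are tuples of integers, ordered lexicographically.

A pure complex is \term{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are both pure and vertex decomposable. Such complexes are shellable, and cones over them are again vertex decomposable \cite{PB}. It is convenient to have a version which does not presuppose purity; similar notions appear in \cite{Jonsson}. Let $\V_0$ be the class of all complexes. For $r\ge1$, a complex belongs to $\V_r$ if it has a vertex $v$ such that
\begin{itemize}
\item the link of $v$ belongs to $\V_{r-1}$, and
\item either $v$ lies in every facet, or the deletion of $v$ belongs to $\V_r$.
\end{itemize}

\begin{lemma}
\label{classes}
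If $\Delta\in\V_r$ and $\Gamma\in\V_s$, then the join $\Delta*\Gamma$ belongs to $\V_{r+s}$. If $\Delta\in\V_r$ and $\dim\Delta\le r-1$, then $\Delta$ is pure of dimension $r-1$ and vertex decomposable.
\end{lemma}

\begin{proof}
Both statements follow by induction on the number of vertices. For the first, we may assume $r\ge1$ and use the vertex $v$ provided for $\Delta$, since links and deletions commute with joining $\Gamma$. For the second, $r=0$ forces $\Delta=\{\emptyset\}$. If $r\ge1$, the link of $v$ is vertex decomposable of dimension $r-2$. Either $\Delta$ is a cone over this link, or the deletion of $v$ is vertex decomposable of dimension $r-1$. In both cases the conclusion follows.
\end{proof}

\section{Rational associahedra}
\label{Rational}

Fix coprime $a<b$ and a measure $\mu$. Coprimality says that $kL\notin\ZZ$ for $0<k<a$. Hence an arc $ij$ is admissible exactly when $|ij|-1=\lfloor kL\rfloor$ for some $0<k<a$, which is the condition used in \cite{ARW,Rhoades}. Since $n=aL+1$, the reverse of an admissible arc $ij$ is admissible, with
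\begin{equation}
\kappa(ji)=a-\kappa(ij),\qquad \eps(ji)=1-\eps(ij),\qquad w(ji)=-w(ij).
\end{equation}
An arc of length one has $\kappa=0$ and $\eps=1$. If an admissible arc has $\mu(ij)=|ij|/n$, as is always the case for the uniform measure, then
\begin{equation}
\label{uniform}
w(ij)=\frac{b}{an}\bigl(a|ij|-n\kappa(ij)\bigr).
\end{equation}

\begin{example}
Let $(a,b)=(5,8)$ and let $\mu$ be uniform. The admissible arcs have lengths $2,4,5,7$, with weights proportional to $1,2,-2,-1$. The obstructions are the nine rotations of $\{02,27\}$. Forbidding these gives a rotation invariant complex, which by Theorem~\ref{main} has $99$ facets.

For $(a,b)=(3,5)$ the uniform measure gives every admissible arc weight $0$. It is not regular, and the triangles $\{02,24,04\}$ and $\{13,35,15\}$ are faces of $\Ass_\mu(3,5)$.
\end{example}

A \term{polygon} is the convex hull $P$ of $r\ge3$ points, provided that each side of $P$ is an admissible diagonal or a side of $\PP_n$. If the points are $v_1,\dots,v_r$ in clockwise order, the arcs of $P$ are $v_1v_2,\dots,v_rv_1$. A \term{chord} of $P$ is a segment joining two nonconsecutive points of $P$. Each face of $\Asshat(a,b)$ cuts $\PP_n$ into polygons, called its \term{regions}. The \term{rank} of $P$ is
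\begin{equation*}
\rk(P):=a-\sum_e\kappa(e),
\end{equation*}
summed over the arcs $e$ of $P$. This is an analog of the rank of a block in \cite{BR}. We call $P$ \term{null} if its rank is $0$.

\begin{lemma}
\label{polygons}
\begin{enumerate}
\item The sum of $\eps$ over the arcs of a polygon $P$ is $1+L\,\rk(P)$, and $\rk(P)\ge0$.
\item If an admissible chord cuts $P$ into $P'$ and $P''$, then $\rk(P)=\rk(P')+\rk(P'')$.
\item Let $v_0,\dots,v_r$ be distinct points in clockwise order, with $r\ge2$. If the arcs $v_0v_1,\dots,v_{r-1}v_r$ are admissible and their values of $\eps$ sum to at most $1$, then these points span a null polygon.
\item All sides and chords of a null polygon are admissible diagonals. There is a \term{height} function $h$ on its points such that $w(uv)=h(v)-h(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lengths of the arcs of $P$ sum to $aL+1$, which gives the formula in (1). The sum is positive and $L>1$, so $\rk(P)\ge0$. Part (2) follows from $\kappa(ij)+\kappa(ji)=a$.

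In (3) we have $|v_0v_r|=kL+s$, where $k$ is a positive integer and $s\in(0,1]$ is the given sum. Since $|v_0v_r|\le b$, we have $k<a$, so $s\ne1$. Thus $v_rv_0$ is admissible with $\eps(v_rv_0)=1-s$, and (1) applies.

In a null polygon the values of $\eps$ are positive and sum to $1$, so no arc has length one. The chords are admissible by (3), and any three of the points span a null triangle by (1) and (2). Both $\eps$ and $\mu$ sum to $1$ over the arcs of such a triangle, so $w$ sums to $0$. We may therefore fix a point $s$ and put $h(s)=0$ and $h(v)=w(sv)$.
\end{proof}

Let $\rho(F)$ be the number of non-null regions of a face $F$. The ranks of the $|F|+1$ regions sum to $a$, so $\rho(F)\le a$.

\begin{lemma}
\label{no-null}
If $\mu$ is regular and $F\in\Ass_\mu(a,b)$, then $F$ has no null region. Hence $|F|=\rho(F)-1\le a-1$.
\end{lemma}

\begin{proof}
By regularity, the height function of a null region is not constant. The region therefore has clockwise consecutive points $i,j,k$ such that $h(k)$ is minimal and $h(j)>h(k)$. Then $\{ij,jk\}\subseteq F$ is an obstruction.
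\end{proof}

\section{Collapsing}
\label{Collapsing}

The third side of an obstruction in a face $F$ may cross other diagonals of $F$. To find cone vertices without this defect, we consider longer paths.

\begin{defn}
A \term{descent} is a sequence $v_0,\dots,v_r$ of distinct points in clockwise order, with $r\ge2$ and all arcs $v_{t-1}v_t$ admissible, whose \term{tail sums}
\begin{equation*}
w(v_tv_{t+1})+\dots+w(v_{r-1}v_r)
\end{equation*}
are negative for $0<t<r$ and nonpositive for $t=0$. It is a descent \term{of} the face $F$ if the diagonals $v_0v_1,\dots,v_{r-1}v_r$ belong to $F$. In that case the arc $v_rv_0$ is \term{active} for $F$.
\end{defn}

The descents with $r=2$ are the obstructions, and the last three points of any descent form a descent. So $F\in\Ass_\mu(a,b)$ if and only if $F$ has no active arc.

Along a descent the sum of $\eps$ is at most $\mu(v_0v_r)\le1$, so its points span a null polygon. In terms of heights, the conditions say that $h(v_r)<h(v_t)$ for $0<t<r$ and $h(v_r)\le h(v_0)$. In particular, active arcs are admissible and have nonnegative weight.

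\begin{lemma}
\label{splitting}
Let $v_0,\dots,v_r$ be a descent, let $0<t<r$, and let $z$ be an interior point of the arc $v_rv_0$ such that $zv_t$ is admissible. Then one of the sequences $z,v_t,\dots,v_r$ and $v_0,\dots,v_t,z$ is a descent.
\end{lemma}

\begin{proof}
If $w(zv_t)+w(v_tv_r)\le0$, the first sequence is a descent. Otherwise $w(v_tz)<w(v_tv_r)$, so each tail sum of the second sequence is smaller than the corresponding tail sum of $v_0,\dots,v_r$.
\end{proof}

For $F\in\Asshat(a,b)$, let $U(F)$ be the set of arcs which contain an active arc. Its minimal elements under inclusion are the minimal active arcs. Let $A(F)$ be the set of diagonals joining the endpoints of these minimal arcs.

\begin{proposition}
\label{intervals}
For every face $F$ of $\Asshat(a,b)$, the set $F\cup A(F)$ is a face. The functions $U$, $A$, and $\rho$ are constant on the interval $[F-A(F),\,F\cup A(F)]$.
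\end{proposition}

\begin{proof}
Let $sk$ be a minimal active arc, coming from a descent $k=v_0,\dots,v_r=s$ of $F$. Put $F^+=F\cup\{sk\}$ and $F^-=F-\{sk\}$. We show that $F^+$ is a face, that $\rho(F^+)=\rho(F^-)$, and that $U(F^+)=U(F^-)$. Since $U$ determines $A$, the proposition then follows by adding or removing one diagonal at a time.

Suppose that a diagonal of $F$ crosses $sk$. One endpoint $z$ is interior to the arc $sk$. Since this diagonal crosses none of the diagonals of the descent, its other endpoint is some $v_t$ with $0<t<r$. By Lemma~\ref{splitting}, either $sz$ or $zk$ is active, contradicting minimality. So $F^+$ is a face.

One of the two regions of $F^+$ adjacent to $sk$ lies in the null polygon spanned by the descent, and is therefore null. Merging it with the other region does not change the rank of the latter. Hence $\rho(F^+)=\rho(F^-)$.

Clearly $U(F^-)\subseteq U(F^+)$. For the reverse inclusion, let $u_0,\dots,u_p$ be a descent of $F^+$ which uses the diagonal $sk$. We must find an active arc of $F^-$ inside $u_pu_0$.

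{\bf Case 1:} {\it We have $(u_q,u_{q+1})=(k,s)$ for some $q$.}

Insert $v_1,\dots,v_{r-1}$ between $u_q$ and $u_{q+1}$. The old tail sums do not change and the new ones are negative. So $u_pu_0$ is active for $F^-$.

{\bf Case 2:} {\it We have $(u_q,u_{q+1})=(s,k)$ for some $q$.}

Since $w(sk)\ge0$, this is not the last step, so $q+1<p$. Moving along the arc $ks$, we meet the points
\begin{equation*}
k=u_{q+1},\dots,u_p,\ u_0,\dots,u_q=s
\end{equation*}
in this order. The function given by $h(s)=0$ and $h(z)=w(sz)$ is a height function for both descents. We have $h(u_p)\le0<h(v_t)$ for $0<t<r$, and $u_p\notin\{s,k\}$. Hence $u_p$ is interior to an arc $v_tv_{t+1}$ with $0\le t<r$. The path $u_{q+1},\dots,u_p$ does not cross the diagonal $v_tv_{t+1}$, so $v_t=u_j$ for some $q+1\le j<p$.

Suppose that $u_0$ is not interior to the arc $v_tv_{t+1}$. Since $h(v_{t+1})\ge0\ge h(u_p)$, the sequence $v_{t+1},u_j,\dots,u_p$ is a descent of $F^-$. Its active arc $u_pv_{t+1}$ is contained in $u_pu_0$.

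Suppose instead that $u_0$ is interior to this arc. The path $u_0,\dots,u_q$ does not cross $v_tv_{t+1}$ either, so $v_{t+1}=u_i$ for some $0<i\le q$. Then $u_0,\dots,u_i,u_j,\dots,u_p$ is a descent of $F^-$ with active arc $u_pu_0$.
\end{proof}

\begin{proof} (of Theorem~\ref{main}(1))
By Proposition~\ref{intervals}, the intervals $[F-A(F),F\cup A(F)]$ with $A(F)\ne\emptyset$ partition $\Asshat(a,b)-\Ass_\mu(a,b)$. They are permuted by the rotations preserving $\mu$. Put
\begin{equation*}
K(F)=\bigl(|U(F)|,\ |F-A(F)|\bigr).
\end{equation*}
If $F\subset F'$, then $U(F)\subseteq U(F')$. If equality holds, then $A(F)=A(F')$ and $F-A(F)\subseteq F'-A(F')$, with equality only when $F$ and $F'$ lie in the same interval. So $K$ is a key, and Lemma~\ref{key-lemma} applies.
\end{proof}

\section{Vertex decomposition}
\label{Decomposition}

In this section we order the points linearly as $0<1<\dots<b$ and write each diagonal as an arc $ij$ with $i<j$. Two diagonals \term{conflict} if they form an obstruction. For $i<j<k$, condition \eqref{obstruction} reads as follows.
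\begin{align}
ij,\ ik\ \text{ conflict}&\iff w(ij)<0\ \text{ and }\ w(ij)\le w(ik),\label{left}\\
ik,\ jk\ \text{ conflict}&\iff w(ik)>0\ \text{ and }\ w(jk)\le w(ik),\label{right}\\
ij,\ jk\ \text{ conflict}&\iff w(jk)<0\ \text{ and }\ w(ij)+w(jk)\le0.\label{middle}
\end{align}
In each case $i,j,k$ span a null triangle, so $\eps(ik)=\eps(ij)+\eps(jk)$ and $w(ik)=w(ij)+w(jk)$. It follows that at most one of these three conflicts occurs.

Fix $p<q$. We define two total orders.
\begin{itemize}
\item The \term{left order} is on the admissible arcs $pu$ with $p<u\le q$. The arcs of negative weight come first, by increasing weight, with shorter arcs first in case of a tie. The others follow by decreasing length.
\item The \term{right order} is on the admissible arcs $uq$ with $p\le u<q$. The arcs of nonpositive weight come first, by decreasing length. The others follow by increasing weight, with shorter arcs first in case of a tie.
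\end{itemize}
By \eqref{left} and \eqref{right}, {\it two arcs in the same order conflict if and only if the shorter one comes first.}

A \term{window} $W(p,q;X,Y)$ is the subcomplex of $\Ass_\mu(a,b)$ induced on the admissible diagonals with both endpoints in $[p,q]$, omitting an initial segment $X$ of the left order and an initial segment $Y$ of the right order.

For an admissible diagonal $e=pq$, let $I(e)$ be the subcomplex induced on the diagonals in $[p,q]$ which differ from $e$ and do not conflict with it. This is a window. If $w(e)\le0$, then $e$ is first in the right order, and we take $Y=\emptyset$ and let $X$ end with $e$. If $w(e)>0$, we let $X$ consist of the arcs of negative weight and let $Y$ end with $e$.

\begin{lemma}
\label{links}
Let $e$ be a vertex of $W(p,q;X,Y)$ which is either the first arc after $X$ in the left order or the first arc after $Y$ in the right order. If $e=pq$, its link is $I(e)$. Otherwise its link is $I(e)*W'$, where $W'$ is the following window.
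\begin{enumerate}
\item If $e=pu$, then $W'=W(u,q;X',Y)$, where $X'$ consists of the arcs starting at $u$ which conflict with $e$.
\item If $e=uq$, then $W'=W(p,u;X,Y')$, where $Y'$ consists of the arcs ending at $u$ which conflict with $e$. If $w(e)\ge0$, then $Y'=\emptyset$.
\end{enumerate}
Here all sets of arcs are restricted to the smaller interval.
\end{lemma}

\begin{proof}
Let $e=uq$ with $u>p$. The arcs of $Y$ shorter than $e$ conflict with $e$, so the part of the link in $[u,q]$ is all of $I(e)$. The remaining arcs which end at $q$ and are longer than $e$ come after $e$, and so conflict with it. Thus the rest of the link lies in $[p,u]$ and has the vertices of $W'$. By \eqref{middle}, the set $Y'$ is an initial segment of the right order, and it is empty if $w(e)\ge0$. If a vertex of $W'$ conflicted with a vertex of $I(e)$, they would meet at $u$, and by Lemma~\ref{splitting} one of them would conflict with $e$. So the link is a join.

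The same argument, with the two orders exchanged, treats $e=pu$ with $u<q$. If $e=pq$, then every arc of $X\cup Y$ conflicts with $e$, so the link is $I(e)$.
\end{proof}

\begin{proposition}
\label{windows}
Let $r\ge1$ and define the \term{slack} $s:=q-p-rL$. The window $W(p,q;X,Y)$ belongs to $\V_r$ in each of the following cases.
\begin{enumerate}
\item[(A)] We have $s>1$ and $Y=\emptyset$.
\item[(B)] We have $s>1+\mu(pq)$, and all arcs in $X$ have negative weight.
\item[(C)] We have $0<s<1$, and $pq$ is a vertex of the window.
\end{enumerate}
\end{proposition}

\begin{proof}
A positive slack forces $r<a$, so it is never an integer. If $0<s<1$, then $pq$ is admissible with $\kappa(pq)=r$ and $\eps(pq)=s$.

We use induction on $r$ and, for fixed $r$, on $q-p$. For $1\le j<\kappa(e)$, the window $I(e)$ has slack $|e|-jL>1+\eps(e)$ with respect to $j$. It satisfies (A) if $w(e)\le0$ and (B) if $w(e)>0$. By induction, $I(e)\in\V_j$ whenever $0\le j<\min(r,\kappa(e))$.

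We will delete vertices $e$ as in Lemma~\ref{links} one after another, and we need each link to lie in $\V_{r-1}$. By Lemma~\ref{classes} this is automatic if $\kappa(e)\ge r$, which includes the case $e=pq$. Otherwise it suffices to check that $W'$ satisfies (A), (B), or (C) with respect to $r-\kappa(e)$. The slack of $W'$ is $s'=s-\eps(e)$.

{\bf Case (A).} Delete all remaining arcs $e=pu$ in the left order. We have $s'>0$. If $s'>1$, then $W'$ satisfies (A). If $s'<1$, then $uq$ is admissible and $\eps(e)+\eps(uq)=s>1$. So $uq$ does not conflict with $e$, and $W'$ satisfies (C). After all deletions we are left with $W(p+1,q;\emptyset,\emptyset)$, which has slack $s-1>0$ and satisfies (A) or (C).

{\bf Case (B).} We first observe that a window $W(p,u;X,\emptyset)$ with slack greater than $\mu(pu)$ satisfies (A) or (C). Indeed, if the slack is less than $1$, then $pu$ is admissible of positive weight, and so is not in $X$.

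Delete all remaining arcs $e=uq$ in the right order. We have
\begin{equation*}
s'>1+\mu(pu)-w(e).
\end{equation*}
If $w(e)\le0$, then $W'$ satisfies (B). If $w(e)>0$, then $Y'=\emptyset$, and the observation applies because $w(e)<1$. After all deletions we are left with $W(p,q-1;X,\emptyset)$, which has slack $s-1>\mu(pq)$. The observation applies again.

{\bf Case (C).} Delete the arcs preceding $pq$ in the right order, and then those preceding it in the left order. Each such arc $e$ conflicts with $pq$. The third side $e'$ of their null triangle has $\eps(e')=s'$ and conflicts with neither $e$ nor $pq$. All arcs omitted so far conflict with $pq$, so $e'$ is a vertex of $W'$, and $W'$ satisfies (C). After all deletions we are left with the cone with apex $pq$ over $I(pq)\in\V_{r-1}$.
\end{proof}

The whole complex $\Ass_\mu(a,b)=W(0,b;\emptyset,\emptyset)$ has slack $L>1$ with respect to $r=a-1$, so it belongs to $\V_{a-1}$. (For $a=1$ there is nothing to prove.) Lemmas~\ref{classes} and \ref{no-null} now give the following.

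\begin{corollary}
\label{decomposable}
If $\mu$ is regular, then $\Ass_\mu(a,b)$ is pure of dimension $a-2$ and vertex decomposable.
\end{corollary}

\section{Lattice paths}
\label{Paths}

We now recall the laser construction of \cite{ARW}, in a form which also applies to periodic paths. A \term{marked path} is a lattice path with north and east steps, finite or infinite and taken up to vertical translation, whose vertical runs are finite and are cut into \term{segments} of positive integer length. Give each east step the value $1$ and each north step the value $-L$. The \term{stretch} of a segment starts at the bottom of the segment and ends with the first east step after which the running total is nonnegative. This is the east step hit by a laser of slope $a/b$ fired from the bottom of the segment. The projection of the stretch to the $x$-axis is the \term{laser interval} of the segment.

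An \term{$a,b$-Dyck path} $D$ runs from $(0,0)$ to $(b,a)$ above the line $y=\frac abx$. We cut it into segments of length one. Its first segment has laser interval $[0,b]$, and the other laser intervals, read as diagonals, form a set $\F(D)$. By definition, these sets are the facets of $\Ass(a,b)$.

For an interval with integer endpoints, define $\kappa$ and $\eps$ from its length as we did for arcs. A \term{forest} is a set of such intervals, each of positive length at most $b$ and with $\eps<1$, any two of which are nested or have disjoint interiors. Thus each member has admissible length or length $b$. A forest is \term{reduced} if $\eps(e)<\eps(e')$ whenever $e\supsetneq e'$ are members with the same right endpoint.

Each member $e$ of a forest is divided into \term{pieces}: the maximal members properly inside it, called its children, and the unit intervals not covered by children. Put $\rk(e):=\kappa(e)-\sum\kappa(e')$, summed over the children. This is the rank of the region beneath $e$. We have
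\begin{equation*}
L\,\rk(e)=\sum_{\text{pieces } e'}\eps(e')-\eps(e).
\end{equation*}
In a reduced forest the last piece has larger $\eps$ than $e$, so $\rk(e)>0$. The \term{path of} a reduced forest has one segment of length $\rk(e)$ on the line $x=p$ for each member $e=[p,q]$, with longer members placed lower.

\begin{lemma}
\label{lasers}
In the path of a reduced forest, the segment belonging to $e$ has laser interval $e$. Conversely, if every segment of a marked path has a laser interval of length at most $b$, then these intervals form a reduced forest whose path is the given one.
\end{lemma}

\begin{proof}
For a member $e=[p,q]$, consider the part of the path from the bottom of its segment through the east step over $[q-1,q]$. Its segments are those of the members contained in $e$, so it rises by $\kappa(e)$ and has total value $\eps(e)\ge0$. We claim that for $p<x<q$, the portion following the east step over $[x-1,x]$ has value greater than $\eps(e)$. By induction on the length of $e$, each piece $e'$ traversed wholly or partly by this portion contributes at least $\eps(e')>0$. The last piece has $\eps(e')>\eps(e)$, which proves the claim. So the running total is negative until the last step, and the laser interval is $e$.

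Conversely, the total value of a stretch lies in $[0,1)$. It therefore equals $\eps(e)$ for the laser interval $e$, and the stretch rises by $\kappa(e)$. Suppose that a second segment lies in this stretch. The running total at its bottom is negative. Hence the second stretch ends no later than the first, and has larger total value if the two end together. So the laser intervals are distinct and form a reduced forest. Comparing the rise of a stretch with the rises of its children shows that the segment of $e$ has length $\rk(e)$.
\end{proof}

\begin{proof} (of Theorem~\ref{main}(2) and (3))
For $\mu=\delta$, an admissible arc $ij$ with $i<j$ has $w(ij)=\eps(ij)>0$. So $\delta$ is regular, and only conflicts of type \eqref{right} occur. Thus a set $F$ of admissible diagonals is a face of $\Ass_\delta(a,b)$ exactly when $F\cup\{[0,b]\}$ is a reduced forest. The ranks in this forest sum to $a$, so they all equal $1$ exactly when $|F|=a-1$. By Lemma~\ref{lasers}, the faces of this size are precisely the sets $\F(D)$. Since $\Ass_\delta(a,b)$ is pure of dimension $a-2$, part (3) follows.

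By Corollary~\ref{decomposable}, it only remains to count faces for a regular measure $\mu$. The intervals of size greater than one in Proposition~\ref{intervals} contribute zero to the left side of
\begin{equation*}
\sum_{F\in\Asshat(a,b)}(-1)^{|F|}z^{\rho(F)}=\sum_{F\in\Ass_\mu(a,b)}(-1)^{|F|}z^{|F|+1},
\end{equation*}
so this identity holds by Lemma~\ref{no-null}. The left side does not involve $\mu$. Hence $\Ass_\mu(a,b)$ has the same face numbers as $\Ass_\delta(a,b)=\Ass(a,b)$, and these are given by \eqref{kirkman}.
\end{proof}

\section{Rotations}
\label{Rotations}

Let $g$ be a rotation of order $d\ge2$, and put $m:=n/d$ and $\alpha:=\lfloor a/d\rfloor$. A diagonal whose shorter arc has length greater than $m$ crosses its own rotation by $m$ steps. By lifting the arcs of length at most $m$ to the real line, we identify the $g$-fixed faces of $\Asshat(a,b)$ with the $m$-periodic forests.

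Let $\Phi=\Phi(a,b)$ be the complex whose faces are these periodic forests, regarded as sets of orbits. Its realization is homeomorphic to the fixed set of $g$ in the realization of $\Asshat(a,b)$. Write $o(F)$ for the number of orbits in $F$, and let $\Phi'\subseteq\Phi$ be the subcomplex of reduced forests.

\begin{lemma}
\label{periodic}
The complex $\Phi$ collapses onto $\Phi'$, and the sum $\sum_F(-1)^{o(F)}z^{\rho(F)}$ is the same over both complexes. The faces of $\Phi'$ with $j$ orbits correspond bijectively to the $m$-periodic marked paths which have $j$ segments and rise by $H\le\alpha$ in each period. Such a face has $\rho=dj+1$ if $dH<a$, and $\rho=dj$ if $dH=a$.
\end{lemma}

\begin{proof}
Let $F\in\Phi$, and let $e_1,\dots,e_r$ represent the orbits of its maximal intervals. Translate $e_t$ to $[0,q]$, and let $F_t$ be the face of $\Asshat(a,b)$ formed by the members of $F$ contained in $e_t$. Apply Proposition~\ref{intervals} to $F_t$ with the measure $\delta$. An active arc $sk$ has nonnegative weight, so $s<k$. Its descent lies in $[0,q]$ and has a point outside $[s,k]$. So the elements of $A(F_t)$ lie properly inside $e_t$.

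Adding and removing the orbits of these elements, for all $t$, partitions $\Phi-\Phi'$ into intervals of size greater than one. The number of non-null regions beneath each $e_t$ is unchanged, so $\rho$ is constant on these intervals and their contributions to the sum vanish. Let $N(F)$ be the number of orbits of integer intervals contained in some member of $F$. If $F\subset F'$, then $N(F)\le N(F')$, with equality only if $F$ and $F'$ have the same maximal intervals. Hence
\begin{equation*}
\Bigl(N(F),\ \sum_t|U(F_t)|,\ \sum_t|F_t-A(F_t)|\Bigr)
\end{equation*}
is a key, and $\Phi$ collapses onto $\Phi'$.

The path of $F\in\Phi'$ rises by $H=\sum_t\kappa(e_t)$ in each period. We have $HL\le m$, so $dH\le a+a/b$ and $H\le\alpha$. Conversely, if a periodic marked path has $H\le\alpha$, then $m-HL>0$, so each segment has a laser interval of length at most $m$. Lemma~\ref{lasers} gives the bijection.

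The $dj$ regions beneath the members of $F$ are non-null. If $F$ contains a diameter, there is no further region and $dH=a$. Otherwise there is one central region, of rank $a-dH$.
\end{proof}

A periodic marked path with $j$ segments per period is specified by a multiset of $j$ positions modulo $m$ and a sequence of $j$ positive lengths. So the number of faces of $\Phi'$ with $j$ orbits is
\begin{equation}
\label{count}
\binom{m+j-1}{j}\binom{\alpha}{j}.
\end{equation}
In particular $\dim\Phi'=\alpha-1$. The Alexander duality argument of \cite{ARW,Rhoades} now determines the homology of the fixed set.

\begin{proposition}
\label{fixed-homology}
Over any field, the reduced homology of $\Phi$ is concentrated in degree $\alpha-1$, where it has dimension $\binom{m-1}{\alpha}>0$.
\end{proposition}

\begin{proof}
If $m=1$, then $\alpha=0$ and $\Phi=\{\emptyset\}$. Let $m\ge2$. The periodic noncrossing families of intervals with arbitrary lengths in $\{2,\dots,m\}$ correspond to the centrally symmetric dissections of a $2m$-gon. These form a simplicial sphere of dimension $m-2$ \cite{Simion}.

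A length $2\le\ell\le b-1$ is admissible for $(a,b)$ when the residue of $a\ell$ modulo $b$ is less than $a$, and for $(b-a,b)$ when it is greater than $a$. Exactly one of these holds. So $\Phi(a,b)$ and $\Phi(b-a,b)$ are induced on complementary vertex sets of the sphere, and
\begin{equation*}
\widetilde H_i(\Phi(a,b))\cong\widetilde H^{m-3-i}(\Phi(b-a,b)).
\end{equation*}
By Lemma~\ref{periodic}, the left side vanishes for $i>\alpha-1$. Since $\lfloor(b-a)/d\rfloor=m-1-\alpha$, the right side vanishes for $i<\alpha-1$. The remaining dimension is found from the Euler characteristic, using
\begin{equation*}
\sum_j(-1)^j\binom{m+j-1}{j}\binom{\alpha}{j}=\binom{\alpha-m}{\alpha}=(-1)^\alpha\binom{m-1}{\alpha}.
\end{equation*}
Finally, $a<n$ gives $\alpha\le m-1$.
\end{proof}

\begin{proof} (of Theorem~\ref{sharp})
Assume (1), and put $d=|G|$ and $m=n/d$. The $G$-invariant measures form a simplex, on which $\mu(ij)$ is a nonconstant affine function unless $m$ divides $|ij|$. By avoiding finitely many hyperplanes, we can choose an invariant $\mu$ such that every admissible arc of weight $0$ has length $sm$ for some integer $s$. Such an arc has mass $sm/n$, so \eqref{uniform} shows that $d$ divides $as$. Its length is therefore at least $n/\gcd(a,d)\ge n/2$. The three arcs of a triangle have total length $n$, so $\mu$ is regular. This proves (2).

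Theorem~\ref{main} shows that (2) implies (3), and clearly (3) implies (4).

Let $\Delta$ be a subcomplex as in (4), and suppose that $\gcd(a,|G|)\ge3$. This number has a divisor $d$ which is either $4$ or an odd prime. Let $p$ be the prime dividing $d$, and let $g\in G$ have order $d$. By Smith theory \cite[Chapter III]{Bredon}, if a finite $p$-group acts on a finite simplicial pair whose relative homology over $\FF_p$ vanishes, then the relative homology of the pair of fixed sets vanishes too. Hence the fixed set of $g$ in $\Delta$ has the same homology over $\FF_p$ as $\Phi$.

By Proposition~\ref{fixed-homology}, the complex $\Delta$ has a $g$-fixed face with $\alpha=a/d$ orbits. Since $d\ge3$, this face contains no diameter, so each orbit consists of $d$ diagonals. The face then has dimension $a-1$, a contradiction. So (4) implies (1).
\end{proof}

\begin{proof} (of Corollary~\ref{sieving})
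We have the second expression
\begin{equation}
\label{second}
\Kirk_q(a,b;i)=\frac1{[b]_q}\qbin{a-1}{i-1}_q\qbin{b+i-1}{i}_q.
\end{equation}
Since $[a]_q$ and $[b]_q$ are coprime, this is a polynomial. The case $d=1$ is part of Theorem~\ref{main}, so let $d\ge2$. By Theorem~\ref{sharp}, either $d\nmid a$, or $d=2$ and $a$ is even.

Let $N_i$ be the number of $g$-fixed faces of $\Ass_\mu(a,b)$ with $i-1$ diagonals. Each of these has $\rho=i$. It has $\lceil(i-1)/d\rceil$ orbits, because the only possible orbit of size less than $d$ is a single diameter when $d=2$. For any other fixed face $F$ lying outside $\Ass_\mu(a,b)$, the set $A(F)$ is a nonempty union of orbits. The fixed faces in the interval of $F$ therefore cancel when counted with sign $(-1)^{o}$. Together with Lemma~\ref{periodic}, this gives
\begin{equation*}
\sum_i(-1)^{\lceil(i-1)/d\rceil}N_iz^i=\sum_{F\in\Phi}(-1)^{o(F)}z^{\rho(F)}=\sum_{F\in\Phi'}(-1)^{o(F)}z^{\rho(F)}.
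\end{equation*}

Let $\zeta$ be a primitive $d^{th}$ root of unity. The $q$-Lucas theorem states that
$\qbin{xd+r}{yd+s}_\zeta=\binom xy\qbin rs_\zeta$ for $0\le r,s<d$.

Suppose that $d\nmid a$. Then $N_i$ is given by \eqref{count} if $i=dj+1$, and is zero otherwise. Since $b=(m-1)d+(d-1)$, the factor $\qbin{b+i-1}{b}_\zeta$ vanishes unless $i=dj+1$, when it equals $\binom{m+j-1}{j}$. In that case $\qbin ai_\zeta/[a]_\zeta=\binom\alpha j$, as required.

Suppose that $d=2$ and $a=2\alpha$. Separating the paths with $H<\alpha$ from those with $H=\alpha$ gives
\begin{equation*}
N_{2j+1}=\binom{m+j-1}{j}\binom{\alpha-1}{j},\qquad N_{2j}=\binom{m+j-1}{j}\binom{\alpha-1}{j-1}.
\end{equation*}
These are the values of \eqref{second} at $q=-1$.
\end{proof}

\section{Dihedral symmetry}
\label{Dihedral}

Condition \eqref{obstruction} depends on the orientation of the polygon. To allow reflections, we use a shortest side of each null polygon as its cone vertex, and we let barycentric coordinates break ties. No measure is used in this section.

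The \term{span} of a diagonal $e=ij$ is $\|e\|:=\min(|ij|,|ji|)$. Let $P$ be a polygon whose sides have least span $\ell$. Every arc of $P$ has length at least $\ell$, which gives two facts.
\begin{enumerate}
\item[(S1)] Every chord of $P$ has span greater than $\ell$.
\item[(S2)] If a side $c$ of $P$ has span $\ell$, then the two arcs of $c$ have different lengths, and $P$ lies on the side of the longer one. We call this the \term{long side} of $c$.
\end{enumerate}

A point of the realization of $\Asshat(a,b)$ is a nonzero vector $x=(x_e)$ of nonnegative reals, indexed by the admissible diagonals and taken up to positive scaling, whose support is a face. We always count $0$ among the \term{values} of $x$. The open simplex of the barycentric subdivision which contains $x$ is determined by the relative order of the coordinates and $0$. Its number of vertices is the number of distinct positive values. Passing to a face of this simplex amounts to merging some consecutive values.

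\begin{defn}
A null polygon $P$ \term{exposes} its side $c$ at $x$ if every other side $e$ satisfies either
\begin{equation*}
\|e\|>\|c\|\ \text{ and }\ x_e>0,\qquad\text{or}\qquad \|e\|=\|c\|\ \text{ and }\ x_e>x_c.
\end{equation*}
Let $\Sigma(a,b)$ be the set of points at which no diagonal is exposed.
\end{defn}

Exposure is defined by strict comparisons, so $\Sigma(a,b)$ is a subcomplex of the barycentric subdivision. It is invariant under the dihedral group. The definition resembles that of a Bergman fan \cite{AK}, where an extreme value must be attained twice on each circuit.

\begin{example}
For $(a,b)=(3,5)$ the null polygons are the triangles $024$ and $135$, all of whose sides have span $2$. We obtain $\Sigma(3,5)$ by replacing each of the two $2$-simplices of $\Asshat(3,5)$ by the three segments from its barycenter to its vertices.
\end{example}

For $x\notin\Sigma(a,b)$, let $\ell=\ell(x)$ be the least span of an exposed diagonal, and let $S=S(x)$ be the set of exposed diagonals of this span.

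\begin{lemma}
\label{exposed-region}
For $c\in S$, the set $\supp(x)\cup\{c\}$ is a face, and its region $P_c$ on the long side of $c$ is null and exposes $c$.
\end{lemma}

\begin{proof}
Let $P$ expose $c=sk$, and let its points be $k=v_0,\dots,v_r=s$ in clockwise order. By (S2) we have $|sk|=\ell$. A diagonal in $\supp(x)$ which crosses $c$ must have the form $zv_t$, with $z$ interior to the arc $sk$ and $0<t<r$. The sums of $\eps$ along the paths $v_0,\dots,v_t,z$ and $z,v_t,\dots,v_r$ add up to $1+\eps(ks)<2$. By Lemma~\ref{polygons}, one of these paths spans a null polygon. Its closing side, $zk$ or $sz$, has span less than $\ell$. Its other sides lie in $\supp(x)$ and have span at least $\ell$; for $zv_t$ this holds because each of its arcs contains an arc of $P$. So the closing side is exposed, contradicting the choice of $\ell$.

Thus $\supp(x)\cup\{c\}$ is a face. The region $P_c$ lies in $P$, so it is null. Its sides are sides or chords of $P$, so it exposes $c$ by (S1).
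\end{proof}

Let $M_c$ be the least value of $x_e$ over the sides $e\ne c$ of $P_c$ with span $\ell$, or $\infty$ if there are no such sides. Then $x_c<M_c$.

\begin{lemma}
\label{box}
No element of $S-\{c\}$ is a side of $P_c$. The coordinates $x_c$ for $c\in S$ may be varied independently in the ranges $[0,M_c)$ without changing $\ell$ or $S$.
\end{lemma}

\begin{proof}
Let $x'$ be obtained from $x$ by giving one coordinate $x_c$, with $c\in S$, any value in $[0,M_c)$. Then $P_c$ exposes $c$ at $x'$, so $\ell(x')\le\ell$. Let $c'\in S(x')-\{c\}$, and let $P'$ be the region which Lemma~\ref{exposed-region} attaches to $c'$ at $x'$. We claim that $c$ is not a side of $P'$. Suppose that it is, so that $x'_c>0$.

If $P'$ lies on the long side of $c$, then $P'\subseteq P_c$. By (S1), the diagonal $c'$ is a side of $P_c$ of span $\ell$. As $P'$ exposes $c'$, we get $x'_c>x_{c'}\ge M_c$, a contradiction. If $P'$ lies on the other side of $c$, then $\|c'\|<\ell$, and the null polygon $P'\cup P_c$ exposes $c'$ at $x$. This contradicts the choice of $\ell$, and the claim is proved.

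The case $x'=x$ of the claim is the first assertion. In general the claim shows that $c'$ is exposed at $x$. Hence $\ell(x')=\ell$ and $c\in S(x')\subseteq S$. Since $P_c$ and $M_c$ are the same at $x$ and $x'$, we may exchange these two points to get $S(x')=S$. For $c'\in S-\{c\}$, the diagonal $c$ is neither a side nor a chord of $P_{c'}$, so $P_{c'}$ and $M_{c'}$ are unchanged as well. We may therefore change the coordinates one after another.
\end{proof}

\begin{proof} (of Theorem~\ref{dihedral})
Let $x\notin\Sigma(a,b)$. Call $0$ and the numbers $x_e$ with $e\notin S$ the \term{levels} of $x$. By Lemma~\ref{box}, each finite $M_c$ is a level. Let $v$ be the least value of $x$ on $S$, attained on $S_0\subseteq S$. If $v$ is a level, raise the coordinates in $S_0$ by the same small amount. If $v$ is not a level, lower them to the nearest level.

By Lemma~\ref{box}, these operations preserve $\ell$ and $S$. They also preserve $S_0$ and are mutually inverse on open simplices. So they divide the simplices outside $\Sigma(a,b)$ into pairs, each consisting of a simplex and one of its faces of codimension one. The pairing commutes with the dihedral group.

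Let $\lambda$ be the number of distinct levels and let $\nu$ be the number of distinct values greater than $v$. We claim that $(-\ell,|S|,\lambda,\nu)$ is a key. It is invariant and constant on pairs. Pass from a simplex to a proper face outside $\Sigma(a,b)$. No new diagonal becomes exposed, so $(-\ell,|S|)$ does not increase, and if it stays the same then so does $S$. In that case neither $\lambda$ nor $\nu$ increases. If both stay the same, then no two levels have merged, and no two values weakly above $v$ have merged. All values below $v$ are levels. So $v$ was not a level, and it has merged with the level just below it. This means that the two simplices are paired. The claim follows, and Lemma~\ref{key-lemma} gives the equivariant collapse.

It remains to find the dimension. Let $x\in\Sigma(a,b)$ have support $F$. In each null region of $F$, the minimum of $x$ over the sides of least span is attained at least twice, since otherwise a side would be exposed. By (S2), these sets of sides are disjoint for different regions. There are $|F|+1-\rho(F)$ null regions, so the number of distinct positive values of $x$ is at most
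\begin{equation*}
|F|-\bigl(|F|+1-\rho(F)\bigr)=\rho(F)-1\le a-1.
\end{equation*}
Thus $\dim\Sigma(a,b)\le a-2$. Equality holds because $\Sigma(a,b)$ is homotopy equivalent to $\Ass(a,b)$, which has nonzero reduced homology in degree $a-2$.
\end{proof}

\section{Closing remarks}
\label{Open}

The closing section of \cite{Rhoades} suggests proving the collapsing theorem by exhibiting a Morse matching. Proposition~\ref{intervals} provides one for every $\mu$: fix a total order on the diagonals, and match $F$ with the face obtained by adding or removing the first element of $A(F)$.

Theorem~\ref{sharp} decides exactly when subdivision can be avoided for a group of rotations. We have not settled the corresponding question for groups containing reflections. The condition of Theorem~\ref{sharp} on the rotation subgroup is necessary, and reflections can sometimes be kept outside the Fu\ss{} case. For example, for $(a,b)=(5,7)$ and the uniform measure, the obstructions are the pairs of diagonals of span $3$ with a common endpoint, so $\Ass_\mu(5,7)$ has full dihedral symmetry. It would also be interesting to know whether $\Sigma(a,b)$ is always shellable.

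Finally, for a general regular measure we counted the facets of $\Ass_\mu(a,b)$ by a cancellation argument. A natural bijection with Dyck paths would turn Corollary~\ref{sieving} into a cyclic sieving result for an action of $\ZZ_{b+1}$ on $a,b$-Dyck paths whenever $\gcd(a,b+1)\le2$.

\end{document}
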